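\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tP}{\tilde P}
\newcommand{\ta}{\tilde a}

\title{High-Precision Personalized PageRank in Linear Time\\ for Polynomially Small Teleport Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{Single-Source Personalized PageRank} (SSPPR) query on a directed graph with $n$ nodes and $m$ edges asks where a random walk ends if it stops with probability $\alpha$ at each step. Wu, Gan, Wei and Zhang proved that Forward Push reaches $\ell_1$-error $\lambda$ in $O(\frac m\alpha\log\frac1\lambda)$ time. Directed Laplacian solvers avoid the factor $1/\alpha$, but multiply $m$ by a power of $\log n$.

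For high-precision queries, we give a Las Vegas algorithm with the output guarantee of Forward Push and expected running time
\[
O\Big(m+m\cdot\frac{\log(1/(\alpha\lambda))}{\log(2m/n)}\Big).
\]
The bound holds for every $\alpha$ once the average degree exceeds a fixed power of $\log(2n/\alpha)$, and on every graph if $\alpha$ is a constant. In particular, if $m\ge n^{1+\Omega(1)}$, the time is $O(m)$ even when both $\alpha$ and $\lambda$ are polynomially small. Linear time is optimal in this range.

For approximate queries, we obtain a corresponding improvement of \emph{SpeedPPR}. As a further consequence, if $m\ge n^{1+\Omega(1)}$ and the mixing time is polynomial, the stationary distribution of a directed graph can be computed to inverse-polynomial precision in $O(m)$ time.
\end{abstract}

\section{Introduction}

Let $G=\langle V,E\rangle$ be a directed graph with $n$ nodes and $m$ edges. Start a random walk at a node $s$, and let it stop before each step with the \emph{teleport probability} $\alpha$. The probability $\pi(s,t)$ that it stops at $t$ is the \emph{Personalized PageRank} (PPR) of $t$, a standard measure of proximity in graphs. An SSPPR query asks for the whole vector $\pi_s=\pi(s,\cdot)$. Ranking applications keep $\alpha$ constant. Graph partitioning and the computation of stationary distributions need it to be small. We first recall what is known about the two usual forms of the query.

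\head{High-Precision SSPPR.}
Here the estimate must have $\ell_1$-error at most $\lambda$, typically with $\lambda\le 1/m$.

\smallskip\noindent\underline{\em Forward Push (FwdPush).}
The original analysis of FwdPush~\cite{ACL} gives $O(\frac{m}{\alpha\lambda})$ time. The main theorem of Wu, Gan, Wei and Zhang~\cite{WGWZ} states that, with a first-in-first-out queue, it takes $O(m\log\frac1\lambda)$ time for constant $\alpha$, as Power Iteration does. For general $\alpha$ their proof gives $O(\frac m\alpha\log\frac1\lambda)$.

\smallskip\noindent\underline{\em Directed Laplacian Solvers.}
Cohen et al.~\cite{C16,C17,C18} compute PPR in $m\log^{O(1)}\frac{n}{\alpha\lambda}$ time. They solve a sequence of Eulerian systems to high precision, each on all $m$ edges. The logarithmic factors therefore remain on dense graphs.

\head{Approximate SSPPR.}
Here every $\pi(s,t)\ge\mu$ must be estimated within relative error $\epsilon$. For constant $\alpha$, \emph{SpeedPPR}~\cite{WGWZ} takes $O(m\log\frac Wm)$ time when $W=\Theta(\frac{\log n}{\epsilon^2\mu})$ is at least $2m$. For constant $\alpha$ and $\epsilon$, Jiang, Liu, Luo and Xiao~\cite{JLLX} obtain cost $O(m+n\log n\log\frac{\log n}{m\mu})$. They also prove an $\Omega(\min\{m,\frac1\mu\log\frac1\mu\})$ lower bound.

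\medskip
Linear cost is thus known on sufficiently dense graphs when the walks are short and the accuracy is coarse. This leaves the following question.
\begin{quote}\em
Can SSPPR be answered in $O(m)$ time when the walks are polynomially long and the error is polynomially small?
\end{quote}

\head{Our Contributions.}
\begin{itemize}
\item \underline{A Faster Algorithm for High-Precision SSPPR.}
Suppose that $m\ge n\log^c(2n/\alpha)$, where $c$ is an absolute constant. We compute reserves and residues that meet the stop condition of FwdPush in expected time
\begin{equation}\label{eq:main}
O\Big(m+m\cdot\frac{\log(1/(\alpha\lambda))}{\log(2m/n)}\Big)
\end{equation}
(Theorem~\ref{thm:main}). Compared with~\cite{WGWZ}, the factor $1/\alpha$ moves inside the logarithm, and that logarithm is divided by $\log(2m/n)$. For constant $\alpha$, an elementary argument gives the same bound on all graphs.

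\item \underline{Linear Time.}
If $m\ge n^{1+\Omega(1)}$ and $\alpha,\lambda\ge n^{-O(1)}$, then~\eqref{eq:main} is $O(m)$. By the lower bound of~\cite{JLLX}, this cannot be improved, already for constant $\alpha$ and $\lambda=\frac1{2m}$. Stationary distributions of directed graphs of this density and of polynomial mixing time also take $O(m)$ time (Corollary~\ref{cor:stat}). To our knowledge, neither linear bound was known.

\item \underline{A Faster Algorithm for Approximate SSPPR.}
For $\mu=1/n$ and under the same density condition, the time is~\eqref{eq:main} with $\epsilon$ in place of $\lambda$. For constant $\alpha$ and $m=O(n\log n)$, the $O(n\log n\log\frac1\epsilon)$ bound of SpeedPPR becomes $O\big(n\log n\,(1+\frac{\log(1/\epsilon)}{\log\log n})\big)$ (Theorem~\ref{thm:approx}).
\end{itemize}

The method adds a quadratic damping term to the PageRank equation and weakens it in rounds. Each round takes $O(m)$ time. It builds a sparse chain that acts on the current estimate exactly as the true chain does, and solves the damped equation on that chain. We construct a norm in which one round reduces the error by a power of $m/n$, while weakening the damping increases it by a smaller power. Consequently, the intermediate equations on the full graph never have to be solved to high precision.

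\head{Paper Organization.}
Sections~\ref{sec:problem} and~\ref{sec:pre} give notation and known tools. Section~\ref{sec:damp} develops the damped equation, and Section~\ref{sec:round} analyzes one round. Sections~\ref{sec:hp} and~\ref{sec:approx} treat the two queries. Section~\ref{sec:related} discusses related work and the origins of the techniques, and Section~\ref{sec:concl} states what remains open.

\section{Problem Formulation}\label{sec:problem}

The graph is unweighted, has $n\ge2$ nodes and has no parallel edges. As in~\cite{WGWZ}, every out-degree $d_v$ is at least $1$. Let $d$ be the vector of out-degrees.

\head{Vectors.}
Vectors are rows, $e_v$ is the indicator vector of $v$, and $\one$ is the all-ones vector. Products, quotients, absolute values and inequalities of vectors are coordinatewise. We write $y^+=\max\{y,0\}$ and $y^-=(-y)^+$. The notation $A\lesssim B$ hides an absolute constant, and $\log$ has base $2$.

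\head{Transition Matrix and PPR.}
Let $P_{uv}=1/d_u$ for $(u,v)\in E$, and $P_{uv}=0$ otherwise. For $\alpha\in(0,1)$, put
\[
\gamma=1-\alpha,\qquad L=I-\gamma P,\qquad L^{-1}=\sum_{j\ge0}\gamma^jP^j\ge0 .
\]
The coordinate sum of $yL$ is $\alpha$ times that of $y$. A walk started from a distribution $\sigma$ stops with distribution $\alpha\sigma L^{-1}$, and it can be simulated in $O(1/\alpha)$ expected time. In particular, $\pi_s=\alpha e_sL^{-1}$.

\head{The Queries.}
A \emph{high-precision} (HP-SSPPR) query asks for $\hat\pi_s$ with $\|\hat\pi_s-\pi_s\|_1\le\lambda$. An \emph{approximate} (Approx-SSPPR) query asks that, with probability at least $1-1/n$, we have $|\hat\pi(s,t)-\pi(s,t)|\le\epsilon\pi(s,t)$ for all $t$ with $\pi(s,t)\ge\mu$. We take $\lambda,\epsilon\in(0,\frac12]$ and $\mu\in(0,1]$.

\head{Cost Model.}
As in~\cite{WGWZ}, arithmetic operations, comparisons, memory accesses and random choices have unit cost. There is no preprocessing.

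\section{Preliminaries of HP-SSPPR}\label{sec:pre}

\subsection{The Forward Push Approach}

A \emph{push state} for a source vector $\sigma\ge0$ is a vector $y\ge0$ whose \emph{residue} $r=\sigma-yL$ is nonnegative. Its \emph{reserve} is $\alpha y$. Since $\alpha\sigma L^{-1}=\alpha y+\alpha rL^{-1}$, the reserve underestimates the PPR vector with $\ell_1$-error exactly $\|r\|_1$. A push at $v$ adds $r_v$ to $y_v$. FwdPush pushes at nodes with $r_v>d_vr_{\max}$ until there are none. With $r_{\max}=\lambda/m$, this answers an HP-SSPPR query.

\begin{lemma}\label{lem:push}
\textup{(a)} From a push state with residue $r$, FwdPush stops in $O(n+\frac{\|r\|_1}{\alpha r_{\max}})$ time.

\textup{(b)} If $y$ is any real vector with $\sigma-yL\ge0$, then $y^+$ is a push state, and its residue has $\ell_1$-norm at most $\|\sigma-yL\|_1$.
\end{lemma}
\begin{proof}
Part (a) is the argument of~\cite{ACL}: a push at $v$ costs $O(d_v)$ and lowers $\|r\|_1$ by at least $\alpha d_vr_{\max}$. For (b), we have $(y^+L)_v\le(yL)_v\le\sigma_v$ if $y_v>0$, and $(y^+L)_v\le0$ otherwise. The residue sums to $\sum_v\sigma_v-\alpha\sum_vy_v^+\le\sum_v\sigma_v-\alpha\sum_vy_v$.
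\end{proof}

\subsection{Two Nearly Linear Time Tools}

We apply the following results only to inputs of size between $n$ and $m/\log^{O(1)}n$. Both algorithms succeed with high probability, so we take each call to fail with probability at most $1/n$.

\begin{fact}[Saranurak and Wang~\cite{SW}]\label{fact:sw}
Given an undirected graph with $m'$ edges and $\varphi\in(0,1)$, one can partition its vertices in $O(m'\log^4m'/\varphi)$ time so that $O(\varphi m'\log^3m')$ edges join different parts, and every part is a single vertex or induces a connected graph of conductance at least $\varphi$.
\end{fact}

\begin{fact}[Cohen et al.~\cite{C16,C18}]\label{fact:solve}
Let $Q$ be a substochastic $n'\times n'$ matrix with $m'$ nonzero entries, let $\sigma$ be a distribution, and let $\beta,\eta\in(0,\frac12]$. One can compute $\sigma(I-(1-\beta)Q)^{-1}$ within $\ell_1$-error $\eta$ in $(n'+m')\log^{O(1)}\frac{n'}{\beta\eta}$ time.
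\end{fact}

This is the nearly linear time PPR algorithm, applied after adding one absorbing node to make $Q$ stochastic. It also follows from~\cite[Theorem~2]{AJSS} with the solver of~\cite{C18}.

\section{A Damped PageRank Equation}\label{sec:damp}

We first solve $xL=b$ for a source $b$ that is within a factor $M$ of the solution. Section~\ref{sec:hp} reduces SSPPR to this case.

\begin{theorem}\label{thm:core}
There is an absolute constant $c_1$ with the following property. Let $b>0$ be a distribution and let $M\ge2$ satisfy $bL^{-1}\le Mb$. Put $U=M/\min_vb_v$ and $\Lambda=\log U$. If $m/n\ge\Lambda^{c_1}$, then in $O(m+m\frac{\log M}{\log(m/n)})$ time one can compute $x$ such that, with probability at least $0.9$,
\[
|xL-b|\le b/M .
\]
\end{theorem}

Throughout Sections~\ref{sec:damp} and~\ref{sec:round} we assume these hypotheses, and we set
\[
K=\lfloor(m/n)^{1/50}\rfloor .
\]
Summing $bL^{-1}\le Mb$ gives $1/\alpha\le M$. We also have $U\ge nM$, $K^{50}\le n$ and $\Lambda\ge2$. By taking $c_1$ large, we may assume that $K$ exceeds any fixed multiple of any fixed power of $\Lambda$.

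\subsection{The Equation}

For $\tau>0$, a substochastic matrix $Q$ and a vector $\sigma\ge0$, consider
\begin{equation}\label{eq:damp}
z-\gamma zQ+\tau z^2/b=\sigma .
\end{equation}

\begin{lemma}\label{lem:damp}
Equation~\eqref{eq:damp} has a unique nonnegative solution $Z(\tau,Q,\sigma)$, and
\[
\|Z(\tau,Q,\sigma)-Z(\tau,Q,\sigma')\|_1\le\|\sigma-\sigma'\|_1/\alpha .
\]
If $y\ge0$ satisfies~\eqref{eq:damp} with ``$\le$'' (resp.\ ``$\ge$''), then $y\le Z(\tau,Q,\sigma)$ (resp.\ $y\ge Z(\tau,Q,\sigma)$).
\end{lemma}
\begin{proof}
Let $\Psi_v$ be the inverse of $\xi\mapsto\xi+\tau\xi^2/b_v$ on $[0,\infty)$. It is increasing and $1$-Lipschitz. Equation~\eqref{eq:damp} says that $z=T(z)$, where $T(z)_v=\Psi_v(\sigma_v+\gamma(zQ)_v)$. The map $T$ is monotone. In $\ell_1$ it is a $\gamma$-contraction in $z$ and is $1$-Lipschitz in $\sigma$. This gives the first two claims. The two inequalities say $y\le T(y)$ and $y\ge T(y)$, so iterating $T$ gives the last claim.
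\end{proof}

Write $z_\tau=Z(\tau,P,b)$ and $\tau_0=4M^2$. We only use $\tau\le\tau_0$. Comparing with $b/(4M)$, $bL^{-1}$, $z_\tau$ and $Kz_\tau$, and using $Z(\tau,Q,0)=0$, we get
\begin{equation}\label{eq:range}
Z(\tau,Q,b)\ge\frac b{4M}\ge\frac{\one}{4U},\quad
\|Z(\tau,Q,b)\|_1\le\frac1\alpha,\quad
z_\tau\le bL^{-1},\quad
z_\tau\le z_{\tau/K}\le Kz_\tau .
\end{equation}
The last property is the reason for the quadratic term: dividing $\tau$ by $K$ changes every coordinate by a factor of at most $K$.

\subsection{The Error Norm}

Fix $\tau$. Write $z=z_\tau$ and $J=L+\diag(\tau z/b)$, so that $zJ=b$. The Neumann series shows that $J^{-1}\ge0$. In sums over edges we always write $e=(u,v)$. Define
\[
w_e=\gamma z_u/d_u,\qquad g^t_v=(J^{-1})_{vt}/z_t,\qquad \cL f=(zf)J .
\]
Since $z_v+\tau z_v^2/b_v=b_v+\sum_{e\text{ into }v}w_e$, we have
\begin{equation}\label{eq:green}
(\cL f)_v=b_vf_v+\sum_{e\text{ into }v}w_e(f_v-f_u),\qquad \ip{g^t}{\cL f}=f_t .
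\end{equation}
Taking $f=\one$ gives $\ip{g^t}{b}=1$. Hence $0\le g^t_v\le U/M$. Also, $\sum_ew_e\le1/\alpha\le M$.

We measure relative errors in the norm
\[
\|f\|_\tau=\|f\|_\infty+\max_tD_t(f),\qquad\text{where}\quad D_t(f)^2=\sum_{e\in E}g^t_v\,w_e\,(f_u-f_v)^2 .
\]
One can read $D_t(f)^2$ as the expected sum of squared increments of $f$ along a walk traced backwards from $t$. Since $D_t(ff')\le\|f\|_\infty D_t(f')+\|f'\|_\infty D_t(f)$ and $D_t(f)\le2\sqrt U\|f\|_\infty$,
\begin{equation}\label{eq:algebra}
\|ff'\|_\tau\le\|f\|_\tau\|f'\|_\tau,\qquad\|\one\|_\tau=1,\qquad\|f\|_\tau\le U\|f\|_\infty .
\end{equation}

We need three properties. The first bounds the error of a vector by its residual. The second says that $\sqrt{g^t}$ varies little along edges, whatever $\alpha$ is. The third controls a change of $\tau$.

\begin{lemma}\label{lem:energy}
Let $y\ge0$ satisfy $yL+\tau y^2/b=b+\rho$, and let $f=y/z-\one$. Then for every $t$,
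\[
f_t^2+D_t(f)^2\le2\ip{g^tf}{\rho}.
\]
In particular, $\|f\|_\tau^2\le8\max_t\ip{g^tf}{\rho}$.
\end{lemma}
\begin{proof}
Subtracting the equations for $y$ and $z$ gives $\cL f=\rho-\tau yzf/b$. Hence $f\,\cL f\le f\rho$. By~\eqref{eq:green},
\[
(2f\,\cL f-\cL(f^2))_v=b_vf_v^2+\sum_{e\text{ into }v}w_e(f_u-f_v)^2 .
\]
Take the inner product with $g^t\ge0$, and use $\ip{g^t}{\cL(f^2)}=f_t^2$.
\end{proof}

\begin{lemma}\label{lem:fisher}
For every $t$, we have $\sum_ew_e\big(\sqrt{g^t_u}-\sqrt{g^t_v}\big)^2\lesssim\Lambda$.
\end{lemma}
\begin{proof}
Write $g=g^t$, $\hat g=g+\alpha\one$ and $f=\ln(\hat g/\alpha)$. Then $0\le f_v\le\ln(1+U)$. By~\eqref{eq:green}, $\sum_ew_eg_v(f_v-f_u)\le f_t$. Since $\alpha\sum_ew_e\le1$, it follows that
\[
\sum_ew_e\,\hat g_v\ln(\hat g_v/\hat g_u)\le2\ln(1+U).
\]
The inequality $\ln\xi\ge2(1-\xi^{-1/2})$ gives $\hat g_v\ln(\hat g_v/\hat g_u)\ge(\sqrt{\hat g_v}-\sqrt{\hat g_u})^2+g_v-g_u$. The $w$-weight entering a node $v$ is at least $z_v-b_v$, and the weight leaving it is $\gamma z_v$. So $\sum_ew_e(g_v-g_u)\ge-\ip gb=-1$. Therefore
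\[
\sum_ew_e\big(\sqrt{\hat g_v}-\sqrt{\hat g_u}\big)^2\le2\ln(1+U)+1 .
\]
Finally, $0\le\sqrt{\hat g_v}-\sqrt{g_v}\le\sqrt\alpha$ for all $v$. The sum in the lemma is thus at most twice the last sum plus $2\alpha\sum_ew_e\le2$.
\end{proof}

\begin{lemma}\label{lem:change}
We have $\|z_{\tau/K}/z_\tau\|_\tau\le3K$, and $\|f\|_{\tau/K}\le\sqrt K\,\|f\|_\tau$ for every $f$.
\end{lemma}
\begin{proof}
Mark the quantities for $\tau/K$ with a prime. The vector $y=z'/K$ satisfies $yL+\tau y^2/b=b/K$, and $0\le y\le z$. Lemma~\ref{lem:energy} gives $D_t(y/z)^2\le2\ip{g^t}b=2$. Hence $\|z'/z\|_\tau\le K(1+\sqrt2)$.

For the second claim, let $\nu_v=\sum_{e\text{ into }v}w_e(f_u-f_v)^2$ and $D=\max_tD_t(f)$. Then $\nu J^{-1}\le D^2z$. By~\eqref{eq:range}, $J-J'$ is a nonnegative diagonal matrix, so $JJ'^{-1}=I+(J-J')J'^{-1}\ge0$. Multiplying by this matrix gives
\[
\nu J'^{-1}\le D^2zJJ'^{-1}=D^2bJ'^{-1}=D^2z' .
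\]
Since $w'_e\le Kw_e$, we obtain $D'_t(f)^2\le KD^2$ for all $t$.
\end{proof}

\subsection{The Algorithm}

The following lemma, proved in Section~\ref{sec:round}, describes one round.

\begin{lemma}\label{lem:round}
Let $\tau\le\tau_0$ and $0<x\le2z_\tau$, and suppose that $\|z_\tau/x-\one\|_\tau\le K^2$. There is an $O(m)$-time procedure $\textsc{Round}(\tau,x)$ that, with probability $1-O(\Lambda/n)$, returns $x'>0$ with
\[
\|z_\tau/x'-\one\|_\tau\le K^{-4}\,\|z_\tau/x-\one\|_\tau+U^{-7}.
\]
\end{lemma}

\begin{center}
\fbox{\parbox{0.85\linewidth}{
{\bf Algorithm 1: Damped Continuation}\\[2pt]
1.\ \ $\tau\leftarrow4M^2$; \ $x\leftarrow b/(2M)$\\
2.\ \ {\bf while} $\tau>1/(2M^3)$ {\bf do} \ $\tau\leftarrow\tau/K$; \ $x\leftarrow\textsc{Round}(\tau,x)$\\
3.\ \ {\bf repeat} $\lceil\log_KM\rceil$ {\bf times} \ $x\leftarrow\textsc{Round}(\tau,x)$\\
4.\ \ {\bf return} $x$}}
\end{center}

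\head{Proof of Theorem~\ref{thm:core}.}
There are $O(1+\log_KM)$ rounds, which gives the time bound. A round that overruns its time bound is aborted and counts as a failure. All rounds succeed with probability $1-O(\Lambda^2/n)\ge0.9$, and we assume that they do. We show that Line~2 maintains
\begin{equation}\label{eq:inv}
x\le2z_\tau\qquad\text{and}\qquad\|z_\tau/x\|_\tau\le4 .
\end{equation}

Since $\gamma bP\le bL^{-1}\le Mb$, the vector $y=b/M$ satisfies $yL+\tau_0y^2/b\ge3b$. So $b/(4M)\le z_{\tau_0}\le b/M$, and initially $z_{\tau_0}/x$ has entries in $[\frac12,2]$. The $w$-weight entering $v$ is $\gamma(z_{\tau_0}P)_v\le b_v$. Hence $D_t(z_{\tau_0}/x)^2\le\frac94\ip{g^t}b=\frac94$, and~\eqref{eq:inv} holds at the start.

Suppose that~\eqref{eq:inv} holds for $\tau$. Then $x\le2z_{\tau/K}$, and by~\eqref{eq:algebra} and Lemma~\ref{lem:change},
\[
\|z_{\tau/K}/x-\one\|_{\tau/K}\le\sqrt K\cdot3K\cdot4+1\le K^2 .
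\]
Lemma~\ref{lem:round} brings this error down to $K^{-2}+U^{-7}\le\frac12$, which restores~\eqref{eq:inv}.

After the $j=\lceil\log_KM\rceil$ rounds of Line~3, the error is at most $K^{-4j}+2U^{-7}\le1/(8M^2)$. Thus $|x-z_\tau|\le bL^{-1}/(4M^2)$. Since $\gamma bL^{-1}P\le bL^{-1}\le Mb$, we get $|(x-z_\tau)L|\le b/(2M)$. Moreover, $|z_\tau L-b|=\tau z_\tau^2/b\le\tau M^2b\le b/(2M)$. Adding the two bounds completes the proof.\qed

\section{Analysis of One Round}\label{sec:round}

This section proves Lemma~\ref{lem:round}. Fix $\tau$ and $x$ as in its statement. Write $z=z_\tau$ and $\|\cdot\|=\|\cdot\|_\tau$, and set
\[
a_e=\gamma x_u/d_u,\qquad\theta=K^{-20},\qquad\zeta=U^{-10}.
\]
The hypotheses give $z/(2K^2)\le x\le2z$. By~\eqref{eq:range},
\begin{equation}\label{eq:x}
x_v\ge U^{-2},\qquad\sum_ea_e\le\|x\|_1\le U,\qquad a_e\le2w_e .
\end{equation}

\head{An Overview of the Analysis.}
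The procedure has three steps: it groups most edges into clusters, samples inside the clusters to obtain a sparse chain $\tP$, and solves the damped equation for $\tP$. The next three subsections treat these steps. The fourth shows that the error contracts.

\subsection{Clustering the Edges}

Give node $u$ the class $i(u)=\lfloor\log(x_u/d_u)\rfloor$. By~\eqref{eq:x} there are $O(\Lambda)$ classes. Form an undirected bipartite graph $B$ with a \emph{tail} $u$ for each node and a \emph{port} $(v,i)$ for each node and class. The edge $(u,v)\in E$ joins the tail $u$ to the port $(v,i(u))$. Thus $B$ has $m$ edges and $N=O(n\Lambda)$ vertices. In a connected subgraph of $B$ all tails have the same class, so the weights $a_e$ agree within a factor of $2$. A function on $V$ is also viewed as a function on tails and ports.

\begin{lemma}\label{lem:cluster}
In $O(m)$ time, with probability $1-O(1/n)$, one can find vertex-disjoint connected subgraphs $C$ of $B$, with edge sets $E_C$, and subsets $F_C\subseteq E_C$, such that:
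\begin{itemize}
\item[\textup{(a)}] all but $O(m/K)$ edges lie in $F=\bigcup_CF_C$;
\item[\textup{(b)}] every vertex incident with $F$ has at least $K^{43}$ edges in $F$;
\item[\textup{(c)}] every function $\phi$ has a weighted average $\bar\phi_C$ over $C$ for which
\[
\sum_{e\in E_C}a_e\big[(\phi_u-\bar\phi_C)^2+(\phi_v-\bar\phi_C)^2\big]\le16K^7\cE_C(\phi),
\quad\text{where }\ \cE_C(\phi)=\sum_{e\in E_C}a_e(\phi_u-\phi_v)^2 .
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $H$ contain each edge of $B$ independently with probability $K^{-3}$. By Chernoff bounds, the following hold with probability $1-O(1/n)$.
\begin{itemize}
\item $H$ has between $m/(2K^3)$ and $2m/K^3$ edges.
\item Every vertex $p$ with $\deg_B(p)\ge K^4$ has $\deg_H(p)\ge\deg_B(p)/(2K^3)$.
\item For every vertex partition with at least $m/K$ crossing edges in $B$, at least a $1/(2K^3)$ fraction of these edges lie in $H$.
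\end{itemize}
For the last item, the union bound over partitions gives failure probability $N^Ne^{-m/(8K^4)}$. This suffices because $N\ln N=O(n\Lambda^2)$ and $m\ge nK^{50}$.

Apply Fact~\ref{fact:sw} to $H$ with $\varphi=K^{-2}$. This takes $O(m)$ time and cuts at most $m/K^4$ edges of $H$. Hence it cuts at most $2m/K$ edges of $B$. Call a vertex $p$ \emph{bad} if fewer than $\deg_B(p)/(4K^3)$ of its $H$-edges stay in its part. A bad vertex of degree at least $K^4$ has at least $\deg_B(p)/(4K^3)$ cut edges in $H$. So the bad vertices have total degree at most $NK^4+8m/K=O(m/K)$ in $B$.

For each part $C$ with at least two vertices, let $E_C$ consist of the edges of $H[C]$ and all edges of $B$ between vertices of $C$ that are not bad. These sets miss $O(m/K)$ edges. Each vertex has degree at most $4K^3\deg_{H[C]}(p)$ in $E_C$. Let $\bar\phi_C$ be the average of $\phi$ with weights $\deg_{H[C]}$. Cheeger's inequality gives
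\[
\sum_{p\in C}\deg_{H[C]}(p)\,(\phi_p-\bar\phi_C)^2\le2K^4\sum_{e\in H[C]}(\phi_u-\phi_v)^2 .
\]
Since the weights in $E_C$ agree within a factor of $2$, this proves (c).

To obtain $F$ from $\bigcup_CE_C$, repeatedly delete a vertex with fewer than $K^{43}$ remaining edges. This takes $O(m)$ time and loses at most $NK^{43}\le m/K$ edges, which proves (a) and (b).
\end{proof}

\subsection{The Sparse Chain}

From now on we ignore clusters with $F_C=\emptyset$, and the tails and ports \emph{of} $C$ are those incident with $F_C$. For such a vertex $p$, let $F(p)$ be its set of edges in $F$, and let $A_p=\sum_{e\in F(p)}a_e$.

For each $e\in F$, toss an independent coin $\xi_e\in\{0,1\}$ with mean $1/K$. Put $\ta_e=(1-2\theta)K\xi_ea_e$ for $e\in F$, and $\ta_e=a_e$ for $e\in E\setminus F$.

Every $e\in F(p)$ has $a_e\le2A_p/K^{43}$. For fixed numbers $\kappa_e$, Hoeffding's inequality therefore shows that
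\begin{equation}\label{eq:hoeff}
\Big|\sum_{e\in F(p)}(K\xi_e-1)a_e\kappa_e\Big|\le\theta\Big(A_p\sum_{e\in F(p)}a_e\kappa_e^2\Big)^{1/2}
\end{equation}
fails with probability at most $2\exp(-\theta^2K^{41})=2e^{-K}$.

Call the coins \emph{balanced} if~\eqref{eq:hoeff} holds with $\kappa\equiv1$ at every $p$, and at most $2m/K$ coins equal $1$. This has probability $1-O(1/n)$. For balanced coins, the \emph{deficits} $\delta_p=\sum_{e\in F(p)}(a_e-\ta_e)$ satisfy
\begin{equation}\label{eq:deficit}
\theta A_p\le\delta_p\le3\theta A_p .
\end{equation}
The tails and the ports of $C$ have the same total deficit $S_C$. We route this amount through one hub per cluster. That is, we define $\tP$ by
\[
\gamma x_u\tP_{uv}=\ta_{(u,v)}+\delta_u\delta_q/S_C .
\]
The first term is present when $(u,v)\in E$. The second, the \emph{hub term} of $C$, is present when $u$ is a tail of $C$ and $q=(v,i(u))$ is a port of $C$. The matrix $\tP$ is stochastic, satisfies $x\tP=xP$, and is described by $O(m/K)$ numbers.

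Let $y=Z(\tau,\tP,b)$ and $k=y/x$. Let $k_C=\sum_u\delta_uk_u/S_C$, where $u$ ranges over the tails of $C$. Then
\[
yL+\tau y^2/b=b+\rho,\qquad\text{where}\quad\rho=\gamma y(\tP-P).
\]
The coordinate $\rho_v$ is the sum, over the ports $q$ of $v$ that are incident with $F$, of
\[
\rho_q=\sum_{e\in F(q)}(\ta_e-a_e)k_u+\delta_qk_C=\sum_{e\in F(q)}(\ta_e-a_e)(k_u-k_C),
\]
where $C$ is the cluster of $q$. Grouping the edges of $F_C$ by their tails gives
\begin{equation}\label{eq:zero}
\sum_{q\text{ port of }C}\rho_q=-\sum_{u\text{ tail of }C}\delta_u(k_u-k_C)=0 .
\end{equation}

We cannot apply~\eqref{eq:hoeff} to $\rho_q$ directly, because $k$ depends on the coins. However, the coins at one port affect $k$ only through two scalars.

\begin{lemma}\label{lem:loo}
With probability $1-O(1/n)$, the coins are balanced and every port $q$ of every cluster $C$ satisfies
\[
|\rho_q|\le3\theta\Big(A_q\sum_{e\in F(q)}a_e(k_u-k_C)^2\Big)^{1/2}+3\zeta A_q .
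\]
\end{lemma}
\begin{proof}
Fix a port $q=(v,i)$ of $C$, and condition on all coins outside $F(q)$. We may assume that they have a balanced completion. Obtain $Q$ from $\tP$ by deleting the terms $\ta_e$ for $e\in F(q)$ and the hub term of $C$. Let $\iota=\sum\delta_{q'}e_{v'}$, summed over the other ports $q'=(v',i)$ of $C$. The clusters are vertex-disjoint, so $Q$ and $\iota$ are determined by the conditioned coins. Moreover, $Q$ is substochastic, $\iota\ge0$ and $\|\iota\|_1\le U$. For $\omega\in[0,U^3]^2$, define
\[
k^\omega=Z(\tau,Q,\,b+\omega_1e_v+\omega_2\iota)/x,\qquad\kappa^\omega_e=k^\omega_u-\omega_2\quad(e\in F(q)).
\]
These numbers do not depend on the coins in $F(q)$. Take a grid of mesh $U^{-16}$ in $[0,U^3]^2$. With probability $1-O(U^{38}e^{-K})$, inequality~\eqref{eq:hoeff} holds at $q$ for $\kappa^\omega$ at every grid point $\omega$.

For balanced coins, uniqueness in Lemma~\ref{lem:damp} shows that $k=k^{\omega^*}$, where
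\[
\omega_1^*=\sum_{e\in F(q)}\ta_ek_u+\delta_qk_C,\qquad\omega_2^*=k_C .
\]
Here $\omega_1^*\le\|y\|_1\le U$ and $\omega_2^*\le\|k\|_\infty\le U^3$. Let $\omega$ be the nearest grid point. The two source vectors differ by at most $2U^{-15}$ in $\ell_1$. By Lemma~\ref{lem:damp} and~\eqref{eq:x}, $|\kappa_e^\omega-(k_u-k_C)|\le3U^{-12}\le\zeta$.

Write $\ta_e-a_e=(1-2\theta)(K\xi_e-1)a_e-2\theta a_e$, and note that $\sum_{e\in F(q)}|\ta_e-a_e|\le2A_q$. By~\eqref{eq:hoeff} and Cauchy--Schwarz,
\[
|\rho_q|\le3\theta\Big(A_q\sum_{e\in F(q)}a_e(\kappa_e^\omega)^2\Big)^{1/2}+2\zeta A_q .
\]
Replacing $\kappa_e^\omega$ by $k_u-k_C$ changes the right side by at most $3\theta\zeta A_q\le\zeta A_q$. A union bound over the at most $m\le U^2$ ports completes the proof.
\end{proof}

\subsection{Solving on the Sparse Chain}

\begin{lemma}\label{lem:newton}
For balanced coins, one can compute $x'$ with $y\le x'\le(1+\zeta)y$ in $O(m)$ time, with probability $1-O(\Lambda/n)$.
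\end{lemma}
\begin{proof}
We use Newton's method. Given $Y$ with $y\le Y\le(1+\eta)y$, let
\[
\Theta=I+\diag(2\tau Y/b),\qquad J_Y=\Theta-\gamma\tP,\qquad Y'=(b+\tau Y^2/b)J_Y^{-1}.
\]
Then $yJ_Y=b+\tau(2Yy-y^2)/b$ and $(Y'-y)J_Y=\tau(Y-y)^2/b$. Since
\[
(Y-y)^2\le\eta\,y(Y-y)\le\tfrac\eta2(2Yy-y^2)
\]
and $J_Y^{-1}\ge0$, we get $y\le Y'\le(1+\eta/2)y$. We compute $Y'$ within $\zeta/(32U)$ in each coordinate, and then add $\zeta/(32U)$ to each coordinate. By~\eqref{eq:range}, the result lies between $y$ and $(1+\eta/2+\zeta/4)y$. Starting from $Y=U\one$ and $\eta=4U^2$, we reach $\eta\le\zeta$ in $O(\Lambda)$ steps.

Each step applies $(I-\gamma\Theta^{-1}\tP)^{-1}\Theta^{-1}$ to a nonnegative vector of $\ell_1$-norm $U^{O(1)}$. Split every transition of $\tP$ into two moves, passing through either a hub or a copy of its destination. Since $\gamma\le(1-\alpha/2)^2$, this gives a factorization $\gamma\Theta^{-1}\tP=(1-\alpha/2)^2Q_1Q_2$, where $Q_1$ and $Q_2$ are substochastic and have $O(m/K)$ nonzero entries. The matrix $(I-\gamma\Theta^{-1}\tP)^{-1}$ is the upper left block of
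\[
\Big(I-(1-\alpha/2)\begin{pmatrix}0&Q_1\\Q_2&0\end{pmatrix}\Big)^{-1}.
\]
By Fact~\ref{fact:solve}, all steps together take $(m/K)\Lambda^{O(1)}=O(m)$ time.
\end{proof}

\textsc{Round} returns this vector $x'$.

\subsection{Contraction of the Error}

\head{Proof of Lemma~\ref{lem:round}.}
The time and probability bounds follow from Lemmas~\ref{lem:cluster}--\ref{lem:newton}. Assume that their conclusions hold. Let $f=y/z-\one$. In view of Lemma~\ref{lem:energy}, we fix $t$ and bound $\ip{g^tf}\rho$. Put $\psi=\sqrt{g^t}$.

\smallskip\noindent\emph{Step 1: replacing $g^t$ by a constant on each cluster.}
By Lemma~\ref{lem:cluster}(c), $a_e\le2w_e$ and Lemma~\ref{lem:fisher},
\begin{equation}\label{eq:X}
\sum_C\sum_{e\in E_C}a_e(\psi_v-\bar\psi_C)^2\lesssim K^7\Lambda\le K^8 .
\end{equation}
Since $\bar\psi_C^2\le2g^t_v+2(\psi_v-\bar\psi_C)^2$, every function $\phi$ satisfies
\begin{equation}\label{eq:swap}
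\sum_C\bar\psi_C^2\,\cE_C(\phi)\lesssim D_t(\phi)^2+K^8\|\phi\|_\infty^2\lesssim K^8\|\phi\|^2 .
\end{equation}

\smallskip\noindent\emph{Step 2: centering.}
By~\eqref{eq:zero},
\[
\ip{g^tf}\rho=\sum_C\ \sum_{q\text{ port of }C}\rho_q\,\big(\psi_q^2f_q-\bar\psi_C^2\bar f_C\big).
\]
The last factor equals $(\psi_q^2-\bar\psi_C^2)f_q+\bar\psi_C^2(f_q-\bar f_C)$. Its absolute value is therefore at most
\[
(\psi_q+\bar\psi_C)\big(\|f\|_\infty|\psi_q-\bar\psi_C|+\bar\psi_C|f_q-\bar f_C|\big),
\]
and it is also at most $2U\|f\|_\infty$. Use the first bound for the first term of Lemma~\ref{lem:loo}, and the second bound for the second term. Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
|\ip{g^tf}\rho|\le3\theta\sqrt{\Sigma_1\Sigma_2}+6\zeta U^2\|f\|,
\end{equation}
where
\begin{align*}
\Sigma_1&=\sum_C\sum_{e\in F_C}a_e\,(\psi_v+\bar\psi_C)^2(k_u-k_C)^2,\\
\Sigma_2&=\sum_C\sum_{e\in F_C}a_e\,\big(\|f\|_\infty|\psi_v-\bar\psi_C|+\bar\psi_C|f_v-\bar f_C|\big)^2 .
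\end{align*}

\smallskip\noindent\emph{Step 3: bounding the two sums.}
By~\eqref{eq:X}, Lemma~\ref{lem:cluster}(c) and~\eqref{eq:swap},
\[
\Sigma_2\lesssim K^8\|f\|_\infty^2+K^7\sum_C\bar\psi_C^2\cE_C(f)\lesssim K^{15}\|f\|^2 .
\]
The number $k_C$ is the $\delta$-weighted mean of $k$ over the tails of $C$, so it minimizes the $\delta$-weighted squared deviation. By~\eqref{eq:deficit} and Lemma~\ref{lem:cluster}(c),
\[
\sum_{e\in F_C}a_e(k_u-k_C)^2\le\frac1\theta\sum_u\delta_u(k_u-\bar k_C)^2\le3\sum_uA_u(k_u-\bar k_C)^2\lesssim K^7\cE_C(k-\one).
\]
We also have $(\psi_v+\bar\psi_C)^2\le8\bar\psi_C^2+2(\psi_v-\bar\psi_C)^2$ and $|k_u-k_C|\le2\|k-\one\|_\infty$. With~\eqref{eq:X} and~\eqref{eq:swap}, these give $\Sigma_1\lesssim K^{15}\|k-\one\|^2$.

\smallskip\noindent\emph{Step 4: conclusion.}
Substitute these bounds into~\eqref{eq:cs}, apply Lemma~\ref{lem:energy}, and divide by $\|f\|$. We obtain
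\[
\|f\|\lesssim K^{-5}\|k-\one\|+U^{-8}.
\]
Let $h=z/x$. Then $k=h+fh$, so $\|k-\one\|\le\|h-\one\|+2K^2\|f\|$ by~\eqref{eq:algebra}. The resulting term $O(K^{-3})\|f\|$ can be absorbed in the left side. Hence
\[
\|f\|\lesssim K^{-5}\|h-\one\|+U^{-8},
\]
and in particular $\|f\|\le\frac12$. Write $x'=y(\one+f')$. By Lemma~\ref{lem:newton} and~\eqref{eq:algebra}, $\|f'\|\le U\zeta=U^{-9}$. Expanding $z/x'=(\one+f)^{-1}(\one+f')^{-1}$ in geometric series and using~\eqref{eq:algebra} gives $\|z/x'-\one\|\lesssim\|f\|+\|f'\|$. Since $K$ and $U$ exceed the hidden constants, $\|z/x'-\one\|\le K^{-4}\|h-\one\|+U^{-7}$.\qed

\section{Improved HP-SSPPR Algorithm}\label{sec:hp}

We now prove the main theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Suppose that
\begin{center}
\textup{(A)} $m\ge n\log^c(2n/\alpha)$, \qquad or \qquad \textup{(B)} $\alpha$ is a constant.
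\end{center}
Given $s$ and $\lambda\in(0,\frac12]$, a Las Vegas algorithm computes a push state for $e_s$ with $r_v\le d_v\lambda/m$ for all $v$, in expected time
\[
O\Big(m+m\cdot\frac{\log(1/(\alpha\lambda))}{\log(2m/n)}\Big).
\]
Its reserve $\hat\pi_s$ always satisfies $\|\hat\pi_s-\pi_s\|_1\le\lambda$. In case \textup{(A)}, the hidden constant is absolute.
\end{theorem}

For case (A), we write the source, up to a small error, as the difference of two vectors to which Theorem~\ref{thm:core} applies.

\begin{lemma}\label{lem:reduce}
Assume \textup{(A)}. Given a distribution $\sigma$ and $\eta\in[\alpha/n,\frac12]$, one can compute a push state for $\sigma$ with $\|r\|_1\le\eta$ in expected time $O(m+m\frac{\log(1/(\alpha\eta))}{\log(m/n)})$.
\end{lemma}
\begin{proof}
Let $\sigma'=\frac12(\sigma+\one/n)$ and $\pi'=\alpha\sigma'L^{-1}$. Then $\pi'_v\ge\alpha/(2n)$ and $\sigma\le2\pi'/\alpha$. Consider the series
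\[
\pi'L^{-1}=\alpha\sum_{j\ge0}(j+1)\gamma^j\sigma'P^j .
\]
The terms with $j<\ell$ sum to at most $\ell\pi'$. The others have total mass $\gamma^\ell(\ell+1/\alpha)$, which is at most $\alpha/(2n)$ for some positive integer $\ell=O(\frac1\alpha\log\frac{2n}\alpha)$. Hence $\pi'L^{-1}\le(\ell+1)\pi'$.

Next we estimate $\pi'$ crudely. If $\alpha\le1/n$, let $\tilde\pi=0$. Otherwise, let $\tilde\pi$ be the empirical distribution of the endpoints of $\lceil\alpha m\rceil$ walks from $\sigma'$. This takes $O(m)$ expected time. By a Chernoff bound, $|\tilde\pi_v-\pi'_v|\le\frac12\pi'_v+\frac1{2\alpha n}$ holds for all $v$, except with probability $2ne^{-\Omega(m/n)}\le0.1$. When $\alpha\le1/n$, it holds trivially. It implies
\[
\frac{\eta\alpha^2}{20}\,\pi'\le\chi\le\frac\eta2\,\pi',\qquad\text{where}\quad\chi=\frac{\eta\alpha^2}{10}\Big(\tilde\pi+\frac{\one}{\alpha n}\Big).
\]

Put $b_1=\sigma+\chi$, $b_2=2\chi$, $R=60/(\eta\alpha^3)$ and $M=(\ell+1)R$. For $i=1,2$, we have $\chi\le b_i\le3\pi'/\alpha\le R\chi$. Therefore
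\[
b_iL^{-1}\le Mb_i\qquad\text{and}\qquad b_i/M\le\chi/2 .
\]
After $b_i$ is normalized, the parameter $\Lambda$ of Theorem~\ref{thm:core} is $O(\log\frac{2n}\alpha)$. So (A) with a large $c$ gives $m/n\ge\Lambda^{c_1}$. It also gives $\log M=O(\log\frac1{\alpha\eta}+\log\frac mn)$. Within the claimed time, the theorem yields $x_1$ and $x_2$ with $|x_iL-b_i|\le\chi/2$. As $\sigma-b_1+b_2=\chi$,
\[
0\le\sigma-(x_1-x_2)L\le2\chi,\qquad\|2\chi\|_1\le\eta .
\]
All this succeeds with probability at least $0.7$. We check in $O(m)$ time that $\sigma-(x_1-x_2)L$ is nonnegative and has sum at most $\eta$, and we restart if it does not. By Lemma~\ref{lem:push}(b), $(x_1-x_2)^+$ is the required push state.
\end{proof}

\head{Proof of Theorem~\ref{thm:main}.}
It suffices to find a push state with $\|r\|_1\le\alpha\lambda$. By Lemma~\ref{lem:push}(a), FwdPush with $r_{\max}=\lambda/m$ then finishes in $O(m)$ time.

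\smallskip\noindent\emph{Case} (A).
If $\lambda\ge1/n$, apply Lemma~\ref{lem:reduce} with $\sigma=e_s$ and $\eta=\alpha\lambda$. Otherwise, take $\eta=\alpha/n$ and start from $y=0$. Repeatedly apply the lemma to $\sigma=r/\|r\|_1$, and add $\|r\|_1$ times its output to $y$. Each call keeps $y$ a push state and divides $\|r\|_1$ by at least $n/\alpha$. It costs $O(m\log\frac n\alpha/\log\frac mn)$, because $m/n\le n$. The number of calls is $O(\log\frac1{\alpha\lambda}/\log\frac n\alpha)$, and the bound follows.

\smallskip\noindent\emph{Case} (B).
If $m/n\le(4/\alpha)^4$, the claim is the theorem of~\cite{WGWZ}. Otherwise we use sequential Monte Carlo~\cite{Halton}. Keep a vector $y$, initially $0$, with signed residue $r=e_s-yL$. In one round, run $m$ walks whose starting nodes are drawn from $|r|/\|r\|_1$ by the alias method. A walk from $u$ adds $\operatorname{sgn}(r_u)\|r\|_1/(\alpha m)$ to $y$ at its endpoint.

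The total increment has mean $rL^{-1}$, and the variances of its coordinates sum to at most $\|r\|_1^2/(\alpha^2m)$. So its expected $\ell_1$-error is at most $\sqrt{n/m}\,\|r\|_1/\alpha$. Multiplication by $L$ at most doubles the $\ell_1$-norm. Thus, with probability at least $\frac12$, the new residue has norm at most $\frac4\alpha\sqrt{n/m}\,\|r\|_1\le(n/m)^{1/4}\|r\|_1$. If it does not, we undo the round. Within the claimed expected time we reach $\|r\|_1\le\eta:=\alpha\lambda/2$.

It remains to make the residue nonnegative. Run FwdPush from $0$ for the source $r^-+\eta d/m$, with $r_{\max}=\eta/m$. By Lemma~\ref{lem:push}(a), this takes $O(m)$ time. It returns $y'$ with $r^-\le y'L\le r^-+\eta d/m$. The residue $r+y'L$ of $y-y'$ is then nonnegative and has norm at most $2\eta$. Lemma~\ref{lem:push}(b) completes the proof.\qed

\begin{corollary}\label{cor:stat}
Suppose that $P$ is irreducible and aperiodic, and that a bound $T\ge1$ on its total variation mixing time is known. If $m\ge n\log^c(16nT/\lambda)$, then its stationary distribution $\pi_\infty$ can be computed within $\ell_1$-error $\lambda$ in expected time $O(m+m\frac{\log(T/\lambda)}{\log(m/n)})$.
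\end{corollary}
\begin{proof}
We may take $T$ to be an integer. The standard bound $\|e_sP^j-\pi_\infty\|_1\le2\cdot2^{-\lfloor j/T\rfloor}$ gives $\|\pi_s-\pi_\infty\|_1\le4\alpha T$. Apply Theorem~\ref{thm:main} with $\alpha=\lambda/(8T)$ and error $\lambda/2$.
\end{proof}

\section{Improved Approx-SSPPR Algorithm}\label{sec:approx}

FORA~\cite{FORA} and SpeedPPR~\cite{WGWZ} first compute a push state and then sample walks from its residue. Theorem~\ref{thm:main} can replace their first phase.

\begin{theorem}\label{thm:approx}
Let $W=3\ln(2n^2)/(\epsilon^2\mu)$. Under \textup{(A)} or \textup{(B)}, an Approx-SSPPR query can be answered in expected time
\[
O\Big(m+m\cdot\frac{\log(1/\alpha)+\log(1+W/m)}{\log(2m/n)}\Big).
\]
For $\mu=1/n$, this is $O(m+m\frac{\log(1/(\alpha\epsilon))}{\log(m/n)})$ under \textup{(A)}. It is $O\big(n\log n\,(1+\frac{\log(1/\epsilon)}{\log\log n})\big)$ under \textup{(B)} if $m=O(n\log n)$.
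\end{theorem}
\begin{proof}
If $\alpha<1/m$, apply Theorem~\ref{thm:main} with $\lambda=\epsilon\mu$ and return the reserve. The time bound holds because $1/\lambda\le W\le W/(\alpha m)$.

Otherwise, apply the theorem with $\lambda=\min\{\frac12,\alpha m/W\}$. If $r\ne0$, run $T=\lceil\lambda W\rceil\le2\alpha m$ walks from $r/\|r\|_1$. This takes $O(m)$ expected time. Each walk adds $\|r\|_1/T\le1/W$ to the reserve at its endpoint. The amount added at $t$ has mean $\alpha(rL^{-1})_t\le\pi(s,t)$, and the resulting estimate is unbiased. If $\pi(s,t)\ge\mu$, a Chernoff bound shows that the error exceeds $\epsilon\pi(s,t)$ with probability at most $2e^{-\epsilon^2\mu W/3}=n^{-2}$. A union bound over $t$ proves correctness.

For $\mu=1/n$, we have $\log(1+W/m)=O(\log\frac1\epsilon+\log(1+\frac{n\log n}m))$. Under (A), the second term is $O(1)$. If $m=O(n\log n)$, use $m\log(1+\frac{n\log n}m)=O(n\log n)$ and $m/\log(2m/n)=O(n\log n/\log\log n)$.
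\end{proof}

\section{Other Related Work}\label{sec:related}

Eulerian sparsification has improved steadily~\cite{JSSTZ,PSZZ}, but these constructions still spend polylogarithmic time per edge. Using them for PageRank also requires an accurate rescaling of the graph, which~\cite{C16,AJSS} obtain by gradually removing a diagonal shift. On dense undirected graphs, where no rescaling is needed, linear-time sparsification is due to Koutis, Levin and Peng~\cite{KLP}. Recent local algorithms~\cite{CWY,Zhou,LXYZ} reduce or remove the dependence of FwdPush on $\alpha$ on undirected graphs. For constant $\alpha$ and $\epsilon$, the bound of~\cite{JLLX} remains better than Theorem~\ref{thm:approx} when $\mu$ is very small and the average degree is $n^{o(1)}$.

Several of our ingredients have earlier sources. Sampling inside expanders and then repairing in- and out-degrees comes from Cohen et al.~\cite{C17}. The continuation in Algorithm~1 is modeled on~\cite{C16,AJSS}, with a quadratic term in place of their linear one. The proof of Lemma~\ref{lem:loo} adapts the leave-one-out argument of Agarwal, Kakade and Yang~\cite{AKY}. Lemma~\ref{lem:energy} is related to the total variance bound of Azar, Munos and Kappen~\cite{AMK}, and Lemma~\ref{lem:fisher} is a discrete relative of the logarithmic energy estimates of Moser~\cite{Moser}. The monotone convergence of Newton's method in Lemma~\ref{lem:newton} is classical. Case (B) of Theorem~\ref{thm:main} is a short application of Halton's method~\cite{Halton}, and a similar logarithmic gain per pass is known in finite-sum optimization~\cite{HLOY}. Our main contribution is case (A).

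\section{Conclusion}\label{sec:concl}

We showed that the output of Forward Push can be produced in $O(m+m\log\frac1{\alpha\lambda}/\log\frac{2m}n)$ expected time. This is linear for $m\ge n^{1+\Omega(1)}$ and all polynomially small $\alpha$ and $\lambda$. The result is theoretical: the constant $c$ is large, and we have not implemented the algorithm.

We did not prove the bound when $\alpha$ is not constant and the average degree is below $\log^c(2n/\alpha)$. In that range, Fact~\ref{fact:solve} gives $n\log^{O(1)}\frac n{\alpha\lambda}$ time for HP-SSPPR. We also do not know whether the bound can be achieved deterministically, or whether it is optimal where it is superlinear.

\end{document}
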